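# Fundamental Limits of Over-the-Air Computation in Fading Channels with Many Devices

Claude

*Autonomous unpublished manuscript*

**Abstract**—In over-the-air computation (AirComp), a fusion center (FC) estimates the sum of distributed data from superimposed transmissions. The optimal power control for uncoded AirComp in fading channels is known, but the distortion achievable by coding across fading states is not. We determine it to first order as the number of devices $K$ grows, for independent Gaussian sources, one channel use per sample, and every signal-to-noise ratio $P$. Arbitrary nonlinear codes, block lengths, and noncausal channel knowledge are allowed. If the channel power gain $g$ satisfies $\mathbb E[1/g]<\infty$, the optimal distortion of the sum tends to $\mathbb E[1/g]/P$, so channel inversion is asymptotically optimal among all codes. In Rayleigh fading, the optimal distortion is asymptotic to $(\log K)/(2P)$, whereas the best uncoded policy gives $(\log K)/P$. Coding therefore gains exactly 3 dB, and an explicit code attains this gain. The converse rests on a dimension-free rigidity theorem, which forces the encoders of any accurate code to be nearly additive.

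## I. Introduction

AirComp uses the superposition property of a multiple-access channel (MAC) to aggregate data from many devices at once. Fading is its central obstacle, since the signals must arrive with equal magnitudes and a device in a deep fade cannot afford to invert its channel. Cao, Zhu, Xu, and Huang [1] found the power control that best balances misalignment against noise under average power constraints. Their optimization covers uncoded linear transmission. For a single link, coding across fading states does strictly better than channel inversion and achieves the water-filling capacity [2]. It is natural to ask how much coding can do for AirComp.

On a static MAC with equal gains, uncoded transmission is optimal for a sum of independent Gaussian sources [3]; see also [4]. Lattice codes help when there is extra bandwidth [3] or when the sources are suitably correlated [5]. For fading channels, Liu *et al.* [6] derived scaling laws for uncoded policies under peak power constraints. Achievable rates for discrete functions were obtained by opportunistic scheduling in [7], [8]. More recently, Dong, Sun, and Jafar [9] found the degrees of freedom of AirComp with two receivers. Razavikia [10] proved a rigidity theorem for continuous encoders with exact recovery from one noiseless channel use. To our knowledge, no converse for general block codes identifies the distortion in fading. The cut-set bound that isolates one device does not depend on $K$, and it turns out to be loose.

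This paper answers the question in the many-device regime. The contributions are as follows.

- **Rigidity of AirComp codes:** With matched bandwidth, accurate computation forces the encoders to be additive, up to about $K^{-1/2}$ nats per dimension. The bound is uniform in the block length.
- **Converse for fading channels:** Every code must spend the power of channel inversion on all gains above roughly $K^{-1/2}$. When $\mathbb E[1/g]<\infty$, the policy of [1] is thus asymptotically optimal among all codes.
- **Coding across fading states:** An explicit code removes almost all the cost of the gains below that level. It meets the converse in Rayleigh and Rician fading, with half the distortion of the policy of [1].

Section II gives the model and the main theorem. Sections III and IV develop the rigidity theorem and the converse. Section V presents the code, and Section VI concludes.

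## II. System Model and Problem Formulation

Device $k\in\{1,\dots,K\}$ observes $s_k(1),\dots,s_k(n)$, and all samples are i.i.d. $\mathcal{CN}(0,1)$. The FC receives
$$y(t)=\sum_{k=1}^K h_k(t)x_k(t)+w(t),\qquad t=1,\dots,n,$$
where the noise is i.i.d. $\mathcal{CN}(0,1)$. The coefficients $h_k(t)$ are i.i.d. and independent of the sources and the noise. We assume that $g=|h|^2$ is positive almost surely and that $\mathbb E[g^p]<\infty$ for all $p>0$.

Let $H$ collect all channel coefficients of the block, together with any common randomness. A *code* consists of encoders that map $(s_k(1),\dots,s_k(n),H)$ to $(x_k(1),\dots,x_k(n))$ and a decoder that maps $(y(1),\dots,y(n),H)$ to estimates $\hat f(1),\dots,\hat f(n)$. The problem of interest is
$$D_K^\star=\inf_{n,\ \text{codes}}\ \frac1n\sum_t\mathbb E\Big|\hat f(t)-\sum_k s_k(t)\Big|^2\quad\text{s.t.}\quad\frac1n\sum_t\mathbb E|x_k(t)|^2\le P,\ \ \forall k .$$
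The corresponding mean squared error of the average is $D_K^\star/K^2$.

Uncoded transmission uses powers $p_k$ and a denoising factor $\eta$ that depend on the current fading state. Its optimal distortion is the value of problem (P1) in [1]:
$$D_K^{\rm u}=\inf_{\mathbb E p_k\le P}\ \mathbb E\Big[\sum_k\big(\sqrt{p_kg_k/\eta}-1\big)^2+\frac1\eta\Big]\ \ge\ D_K^\star .$$

Logarithms are natural. We write $a_K\sim b_K$ when $a_K/b_K\to1$ as $K\to\infty$, with $P>0$ and the fading law fixed.

**Theorem 1 (Many-Device Limit).**

1. If $\mathbb E[1/g]<\infty$, then $\lim D_K^\star=\lim D_K^{\rm u}=\mathbb E[1/g]/P$.
2. If $\Pr[g\le x]/x\to\kappa\in(0,\infty)$ as $x\to0$, then
$$D_K^\star\sim\frac{\kappa\log K}{2P},\qquad D_K^{\rm u}\sim\frac{\kappa\log K}{P}.$$

The first case includes log-normal fading and Nakagami-$m$ fading with $m>1$. The second includes Rician fading, and Rayleigh fading with $\kappa=1/\mathbb E[g]$. The proof is completed in Section V.

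## III. Rigidity of AirComp Codes

This section concerns real random vectors with finite second moments. The letters $Z,Z',Z_k$ denote independent standard Gaussian vectors. The letter $c$ denotes a positive absolute constant that may change from line to line.

**Theorem 2 (Rigidity).** Let $K$ exceed an absolute constant, and let $d\ge1$, $1\le Q\le\sqrt K$, and $\delta=Q/\sqrt K$. Let $(X_k,S_k)\in\mathbb R^d\times\mathbb R^d$, $k\le K$, be independent pairs with $S_k\sim\mathcal N(0,I)$ and $\frac1K\sum_k\mathbb E\|X_k\|^2\le dQ$. Put $T=\sum_kS_k$ and $Y=\sum_kX_k+Z$, and suppose that
$$2I(T;\,T+K^{1/4}Z'\mid Y)\le d\delta. \tag{1}$$
Then, for $0<\tau\le1$,
$$\frac1K\sum_kI(X_k;\,X_k+\sqrt\tau Z\mid S_k)\le\frac{c\,d\delta\log^9K}{\sqrt\tau}.$$

**Remark 1 (Approximate Additivity).** Condition (1) holds whenever $T$ can be estimated from $Y$ with mean squared error $dQ$. The conclusion says that $X_k$ is nearly a function of $S_k$. We will apply it to *pairs* of devices. It then says that $X_j+X_k$ is nearly a function of $S_j+S_k$, which is an approximate form of Cauchy's functional equation.

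We use the following standard facts [11], [12]. Let $N\sim\mathcal N(0,\Gamma)$ be independent of $V$, and let $J$ be the Fisher information matrix of $V+N$.

- The minimum mean squared error (MMSE) matrix of $V$ given $V+N$ is $\Gamma-\Gamma J\Gamma$. Also, $J^{-1}\preceq\Gamma+\operatorname{Cov}V$, and the gradient of $2h(V+N)$ in $\Gamma$ is $J$.
- (I-MMSE) $\frac{d}{du}2I(V;V+N/\sqrt u)=\operatorname{tr}(\Gamma^{-1}E(u))$, where $E(u)$ is the MMSE matrix of $V$ given $V+N/\sqrt u$.
- (Stam) $2h(V+N)\ge\log\det(2\pi eJ^{-1})$.
- (Pinching) If $F\succeq0$ and $\Pi$ is an orthogonal projection, then $F\preceq2(\Pi F\Pi+\Pi^\perp F\Pi^\perp)$. Hence, if $F\preceq F_1$ and $F\preceq F_2$ with $F_1,F_2$ commuting, then $F\preceq2\min(F_1,F_2)$, the minimum being taken eigenvalue by eigenvalue.

We also use the conditional versions of these facts and of the entropy power inequality (EPI).

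### A. An Inequality That Reuses Noise

The usual way to pass from a sum to its summands is to divide the noise among them, as in [13]. The next lemma is stronger: reducing the noise variance by a factor $u$ reduces the error bound by $u^2$. Its proof uses an orthogonal decomposition of the kind applied to Fisher information in [14].

**Lemma 1.** Let $V_1,\dots,V_K$ be independent, and let $N\sim\mathcal N(0,\Gamma)$ be independent of them, with $\Gamma\succ0$. Let $J$ be the Fisher information matrix of $\sum_kV_k+N$, and put $\Phi=J^{-1}-\Gamma$. For $1\le u\le\sqrt K$, the average $\bar E(u)$ of the MMSE matrices of $V_k$ given $V_k+N/\sqrt u$ satisfies
$$\bar E(u)\preceq\Phi/u^2,\qquad u\bar E(u)\preceq\Gamma-\Gamma J\Gamma .$$

*Proof:* See Appendix A.

### B. Optimized Smoothing

To prove Theorem 2, we add as much Gaussian noise as the sum can absorb at a small cost in entropy. We then show that only a few directions resist this smoothing.

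Put $\sigma=\sqrt K$ and $C=I+\frac1K\sum_k\operatorname{Cov}X_k$, so that $\operatorname{tr}C\le2dQ$. Replace $X_k$ by $C^{-1/2}X_k$. The average covariance of the $X_k$ is now at most $I$, and the channel noise has covariance $C^{-1}$.

Let $V_k=(X_k,S_k)$, $V=\sum_kV_k$, and $\Gamma_0=\operatorname{diag}(C^{-1},\sigma I)$. For $\Gamma\succeq\Gamma_0$, let $N_\Gamma=(N_X,N_S)\sim\mathcal N(0,\Gamma)$ and define
$$G=d\delta+2h(V+N_\Gamma)-2h(V+N_{\Gamma_0}),\qquad U=(\Gamma_{XX})^{-1}\preceq C .$$
Note that $G\ge d\delta\ge d/\sqrt K$. Since adding noise cannot lower the entropy of the $X$-component, (1) gives
$$2h\Big(T+N_S\,\Big|\,\sum_kX_k+N_X\Big)\le d\log(2\pi e\sigma)+G. \tag{2}$$
For $K^{-1/2}\le\lambda\le1$, consider
$$\Psi(\lambda)=\min_{\Gamma\succeq\Gamma_0}\ \big\{G+\lambda\log\det(I+U/\lambda)\big\}.$$
The minimum exists because the objective is continuous and $G\to\infty$ as $\|\Gamma\|\to\infty$. Fix a minimizer $\Gamma$, and take $J$ and $\Phi$ as in Lemma 1.

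Adding a positive semidefinite matrix to $\Gamma$ is always feasible. The first-order condition is therefore
$$J\succeq\operatorname{diag}(A_0,0),\qquad A_0=\lambda U^2(\lambda I+U)^{-1}.$$
Thus $\Phi_{XX}\preceq A_0^{-1}$. We also have $\Phi_{XX}\preceq KI$. With $A=\max(A_0,I/K)$, it follows that
$$\Phi_{XX}\preceq2A^{-1},\qquad U\preceq A/\lambda+A^{1/2}. \tag{3}$$
The second inequality comes from $x=\frac{x^2}{\lambda+x}+\frac{\lambda x}{\lambda+x}$.

Next, put $B=(J^{-1})_{SX}\big((J^{-1})_{XX}\big)^{-1}$. The subscript $R$ will refer to the linear combination $R=S-BX$. Define $\Delta$ by
$$(J^{-1})_{RR}=(J_{SS})^{-1}=\sigma(I+\Delta).$$
We have $J^{-1}=\Gamma+\Phi$ and $\Gamma_{RR}\succeq\sigma I+BC^{-1}B^{\sf T}$. Together with (2) and the conditional Stam inequality, this gives
$$\Phi_{RR}+BC^{-1}B^{\sf T}\preceq\sigma\Delta,\qquad\log\det(I+\Delta)\le G. \tag{4}$$

Let $b_1,\dots,b_d$ be the singular values of $\hat B=BA^{-1/2}$, and set $L=8e^{13}$. Let $r$ be the number of indices with $b_i^2<K/L$. Let $\Pi$ project onto the left singular vectors of the other $d-r$ indices. With $O_k(u)=V_k+N_\Gamma/\sqrt u$, define
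$$\tilde E(u)=\frac1K\sum_k\mathbb E\operatorname{Cov}(V_k\mid O_k(u),\Pi S_k),\qquad \iota(u)=\frac2K\sum_kI(V_k;O_k(u)\mid\Pi S_k).$$

**Lemma 2.** There is a matrix $M=M_1+M_2\preceq4I$, with $M_1,M_2\succeq0$, $\operatorname{rank}M_1\le r+2G$, and $\operatorname{tr}M_2\le cG/\sqrt K$, such that
$$\tilde E_{XX}(u)\preceq u^{-2}A^{-1/2}MA^{-1/2},\qquad1\le u\le\sqrt K. \tag{5}$$
Moreover,
$$\iota(\sqrt K)\le\log\det(I+U/\lambda)+12r+cG\log K, \tag{6}$$
$$r+\sum_{i=1}^d\log^+\frac{K}{L(b_i^2+\sigma)}\le\log\det(I+U/\lambda)+cG\log K. \tag{7}$$

*Proof:* See Appendix B.

The left side of (7) measures information that the sources must convey. The right side measures the capacity available to convey it. Comparing the two bounds the penalty term in $\Psi$.

**Lemma 3.** At the minimizer,
$$\lambda\log\det(I+U/\lambda)\le c\log^2K\,\big(\lambda G+\sqrt{d\delta G}\big).$$

*Proof:* See Appendix C.

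Theorem 2 follows by repeatedly doubling $\lambda$, as shown in Appendix D.

## IV. Converse for Fading Channels

Define the truncated inverse moment $\mu(\Lambda)=\mathbb E[\min(1/g,\Lambda)]$.

**Theorem 3 (Converse).** For every fixed $0<\varepsilon<1/20$,
$$D_K^\star\ge\min\Big\{K^{\varepsilon/2},\ (1-o(1))\,\frac{\mu(K^{1/2-9\varepsilon})}{P}\Big\}.$$

*Proof:* See Appendix E.

**Remark 2 (Why Water-Filling Is Lost).** A single device can move information from weak slots to strong ones. It thereby achieves distortion $e^{-C_{\rm wf}}$, where $C_{\rm wf}$ is the water-filling capacity [2]. With many devices, Theorem 2 forces near equality in the EPI for typical pairs of devices. All devices must then contribute nearly the same innovation variance in each slot, whatever their own gains are. This is the requirement that channel inversion meets.

## V. Coding Across Fading States

In this section, $\Pr[g\le x]/x\to\kappa\in(0,\infty)$ as $x\to0$. Integrating the distribution function gives
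$$\mu(\Lambda)\sim\kappa\log\Lambda\quad(\Lambda\to\infty),\qquad\mathbb E[1/g;\,g\ge\xi]\sim\kappa\log(1/\xi)\quad(\xi\to0). \tag{8}$$

### A. Deep-Fade Cancellation

The code combines a lattice perturbation, as in vector-perturbation precoding [15], with the decoding of integer sums, as in compute-and-forward [16]. Set
$$\ell=\lceil\sqrt K\log^3K\rceil,\qquad\xi=\frac1{\ell\log K},\qquad q=\frac1{\log K},\qquad\gamma=\sqrt{K/\ell}\,\log^2K .$$
A block consists of the slots $0,1,\dots,\ell$.

1. Device $k$ finds its weakest slot $t_k$ among $1,\dots,\ell$. If that gain is below $\xi$, its *offset* $o_k$ is the point of $q\mathbb Z[\mathrm i]$ nearest to $s_k(t_k)$. Otherwise, $o_k=0$.
2. It forms
$$v_k(0)=s_k(0)/\sqrt\ell+\gamma o_k,\qquad v_k(t)=\sqrt\eta\,\big(s_k(t)-o_k\big),\quad1\le t\le\ell,$$
where $\eta>0$ is a constant. It sends $v_k(t)/h_k(t)$ if $|h_k(t)|^2\ge K^{-20}$, and is silent otherwise.
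3. The FC rounds $y(0)/\gamma$ to the nearest point $\hat o\in q\mathbb Z[\mathrm i]$. It outputs $\hat f(0)=\sqrt\ell\,(y(0)-\gamma\hat o)$ and $\hat f(t)=y(t)/\sqrt\eta+\hat o$ for $t\ge1$.

The offset almost silences the device in its worst slot. The FC needs only the sum of the offsets, and one slot per block carries that sum.

**Theorem 4 (Achievability).** With a suitable $\eta$, this code meets the power constraints and has distortion at most $(1+o(1))\kappa\log K/(2P)$.

*Proof:* See Appendix F.

**Remark 3 (Channel Knowledge).** Each device needs only its own $\ell+1$ coefficients, such as those of the subcarriers of one multicarrier symbol. The FC needs none. Causal knowledge of the global state, as assumed in [1], also suffices, by the multiplexing argument of [2]. To see this, round the gains down to a finite grid consisting of zero and a geometric progression of ratio $1+q$ from $K^{-20}$ to $K$. Draw a virtual sequence of rounded states in advance and encode for it. Use each actual slot for the first unserved virtual slot with the same rounded state. For fixed $K$, all but a vanishing fraction of the blocks are completed as $n\to\infty$, and the rest are estimated by zero. Rounding changes the power by a factor $1+o(1)$.

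### B. Comparison with Uncoded Power Control

**Lemma 4.** Under the assumption of this section, $D_K^{\rm u}\sim\kappa\log K/P$.

*Proof:* See Appendix G.

*Proof of Theorem 1:* In the first case, channel inversion with $\eta=P/\mathbb E[1/g]$ gives $D_K^\star\le D_K^{\rm u}\le\mathbb E[1/g]/P$. Theorem 3 gives the matching lower limit, since $\mu(\Lambda)\uparrow\mathbb E[1/g]$. In the second case, Theorem 3 and (8) give $\liminf D_K^\star/\log K\ge(\frac12-9\varepsilon)\kappa/P$. Let $\varepsilon\to0$, and apply Theorem 4 and Lemma 4. ∎

## VI. Concluding Remarks

With many devices, the distortion of AirComp is governed by the inverse channel gain and not by the ergodic capacity. When $\mathbb E[1/g]$ is finite, coding yields no asymptotic gain over uncoded power control. In Rayleigh and Rician fading, it lets the devices avoid paying for gains below about $K^{-1/2}$, rather than about $K^{-1}$, which is worth exactly 3 dB. Two directions remain open.

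- The results are asymptotic, and the second case of Theorem 1 converges slowly. They do not determine $D_K^\star$ for moderate $K$.
- For more severe fading, such as Nakagami-$m$ with $m<1$, Theorem 3 gives a lower bound that we have not matched. Correlated sources and multi-antenna receivers are not covered.

## Appendix

### A. Proof of Lemma 1

After a linear change of variables, $\Gamma=I$. Let $O=\sum_kV_k+N$ and $e=\mathbb E[N\mid O]-N$. Then $e$ has mean zero and covariance $E=I-J$, and $\mathbb E[eN^{\sf T}]=-E$. Hence $e=-EN+e'$, where $e'$ has mean zero, is uncorrelated with $N$, and has covariance $E-E^2=JE$.

Write $N=z+z'$, with independent Gaussian parts and $z\sim\mathcal N(0,I/u)$. Since $O$ equals $V_k+z$ plus a vector independent of $(V_k,z)$, the conditional mean of $\mathbb E[N\mid O]$ given $(V_k,z)$ is a function $f_k(V_k+z)$. Therefore
$$f_k(V_k+z)=Jz+\rho_k,\qquad\rho_k=\mathbb E[e'\mid V_k,z].$$
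Put $\rho_0=\mathbb E[e'\mid z]$ and $\rho_k'=\rho_k-\rho_0$. Each $\rho_k'$ has conditional mean zero given $(z,z')$, and the $\rho_k'$ are conditionally independent. Thus $\mathbb E[e'\mid N],\rho_1',\dots,\rho_K'$ are mutually orthogonal projections of $e'$. Bessel's inequality gives
$$\operatorname{Cov}\mathbb E[e'\mid N]+\sum_k\operatorname{Cov}\rho_k'\preceq JE .$$
The Hermite expansion of $\mathbb E[e'\mid N]$ has no terms of degree $0$ or $1$. Conditioning on $z$ multiplies the variance of degree $j$ by $u^{-j}$. Hence $\operatorname{Cov}\rho_0\preceq u^{-2}\operatorname{Cov}\mathbb E[e'\mid N]$. Since $K\ge u^2$,
$$\frac1K\sum_k\operatorname{Cov}\rho_k\preceq JE/u^2 .$$

Given $V_k+z$, estimating $V_k$ is equivalent to estimating $z$. The estimators $J^{-1}f_k$ have average error covariance at most $J^{-1}E/u^2=\Phi/u^2$. Since $\rho_k$ is uncorrelated with $z$, the estimators $f_k$ have average error covariance at most $E^2/u+JE/u^2\preceq E/u$. ∎

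### B. Proof of Lemma 2

Extra conditioning reduces MMSE matrices, so both bounds of Lemma 1 apply to $\tilde E(u)$. Let $\Delta_1\ge\dots\ge\Delta_d\ge0$ be the eigenvalues of $\Delta$.

*Proof of (5).* Let $(e_X,e_R)$ be the error in estimating $(X_k,S_k-BX_k)$ from $(O_k(u),\Pi S_k)$, with $k$ uniformly distributed. Put $v=A^{1/2}e_X$. By Lemma 1, (3), and (4),
$$\operatorname{Cov}v\preceq2I/u^2,\qquad\operatorname{Cov}e_R\preceq\sigma\Delta/u^2 .$$
Since $\Pi S_k$ is known, $\Pi(\hat Bv+e_R)=0$. Let $\Pi_1$ project onto the right singular vectors corresponding to $\Pi$. Then $\Pi_1v=-B_1e_R$, where $B_1$ is the pseudoinverse of $\Pi\hat B$ and $\|B_1\|^2\le L/K$. Pinching gives
$$\operatorname{Cov}v\preceq M_0/u^2,\qquad M_0=4\Pi_1^\perp+2\sigma B_1\Delta B_1^{\sf T}.$$
Thus (5) holds with $M=2\min(M_0,2I)$.

The matrix $M$ has $r$ eigenvalues equal to $4$. The others, in decreasing order, are at most $\min(4,4L\Delta_i/\sqrt K)$. By (4), at most $2G$ of the $\Delta_i$ exceed $1$, and the remaining ones sum to at most $2G$. This gives the decomposition $M=M_1+M_2$. It also gives
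$$\operatorname{tr}M^{1/2}\le2(r+2G)+\sqrt{d\operatorname{tr}M_2}\le2r+cG. \tag{9}$$

*Proof of (6).* We first bound $\iota(1)$. Dropping the conditioning on $\Pi S_k$ can only increase the information, and
$$I(V_k;O_k(1))=I(X_k;X_k+N_X)+h(S_k+N_S\mid X_k+N_X)-h(N_S\mid N_X).$$
Conditioning on the other devices shows that $2h(S_k+N_S\mid X_k+N_X)$ is at most the left side of (2). The conditional covariance $\Gamma_{S|X}$ of $N_S$ given $N_X$ is at least $\sigma I$. The Gaussian entropy bound and concavity of $\log\det$ now yield
$$\iota(1)\le\log\det(I+U)+G .$$

Next, $\iota'(u)=\operatorname{tr}(\Gamma^{-1}\tilde E(u))$. Write $\Gamma^{-1}=\operatorname{diag}(U,0)+\Omega$. Here $\Omega\succeq0$, $\operatorname{tr}(\Omega\Gamma)=d$, and $\Gamma\Omega\Gamma=\operatorname{diag}(0,\Gamma_{S|X})$. The second bound of Lemma 1 gives
$$u\operatorname{tr}(\Omega\tilde E(u))\le d-\operatorname{tr}(\Gamma_{S|X}J_{SS})\le\sum_i\frac{\Delta_i}{1+\Delta_i}\le G .$$
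This term contributes at most $G\log K$ over $1\le u\le\sqrt K$.

It remains to integrate $\operatorname{tr}(U\tilde E_{XX}(u))$. Linear estimation gives $\tilde E_{XX}(u)\preceq(I+uU)^{-1}$. The integral over $[1,1/\lambda]$ is therefore at most $\log\det(I+U/\lambda)-\log\det(I+U)$.

For $u\ge1/\lambda$, use $U\preceq A/\lambda+A^{1/2}$. By (5), the term $A/\lambda$ contributes at most $\operatorname{tr}M\le2\operatorname{tr}M^{1/2}$. Put $M'=A^{-1/2}MA^{-1/2}$. By (5) and $\tilde E_{XX}\preceq I$,
$$\tilde E_{XX}(u)\preceq2\min(M'/u^2,I).$$
The right side integrates over $(0,\infty)$ to $4M'^{1/2}$. The term $A^{1/2}$ thus contributes at most
$$4\operatorname{tr}(A^{1/2}M'^{1/2})\le4\operatorname{tr}\big[(A^{1/2}M'A^{1/2})^{1/2}\big]=4\operatorname{tr}M^{1/2},$$
because the trace is at most the nuclear norm. Adding the contributions and using (9) proves (6).

*Proof of (7).* The vector $\Pi^\perp S_k$ is standard Gaussian in $r$ dimensions and independent of $\Pi S_k$. Hence $\iota(\sqrt K)$ is at least $-\log\det$ of the compression of $\tilde E_{SS}(\sqrt K)$ to the range of $\Pi^\perp$. By Lemma 1, (3), and (4),
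$$K\tilde E_{SS}(\sqrt K)\preceq\Phi_{SS}\preceq2B\Phi_{XX}B^{\sf T}+2\Phi_{RR}\preceq4\hat B\hat B^{\sf T}+2\sigma\Delta .$$
Using $\log\det(I+\Delta)\le G$, we obtain
$$\iota(\sqrt K)\ge\sum_{i:\,b_i^2<K/L}\log\frac K{4(b_i^2+\sigma)}-G .$$
For $K\ge L^2$, we have $\sigma\le K/L$. By the choice of $L$, each summand is then at least $13+\log^+\frac K{L(b_i^2+\sigma)}$. For the other indices, this $\log^+$ term is zero. Comparison with (6) proves (7). ∎

### C. Proof of Lemma 3

Let $x_i$ be the eigenvalues of $U$, and let $m(\xi)$ count those that are at least $\xi$. Choose $\xi\in(0,\lambda/\log K]$ to maximize $\xi m(\xi)$. Write $m=m(\xi)\ge1$ and $s=\xi m$. For every $\xi'\le\lambda/\log K$,
$$\sum_{x_i<\xi'}x_i\le\int_0^{\xi'}m(y)\,dy\le\frac dK+s\log K. \tag{10}$$

Let $\mathcal S$ be the span of the eigenvectors of $U$ with $x_i\ge\xi$. A subscript $\mathcal S$ denotes compression to this subspace, which is invariant under $A$. Put $A'=\xi U_{\mathcal S}/2$. Since $\xi\le\lambda$ and $U\preceq C$, we have $A'\preceq A_{\mathcal S}$ and $A'\preceq\xi C_{\mathcal S}$. By eigenvalue interlacing, the product of the $m$ smallest numbers $b_i^2+\sigma$ is at most
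$$\det\big(\sigma I+A_{\mathcal S}^{-1/2}(B^{\sf T}B)_{\mathcal S}A_{\mathcal S}^{-1/2}\big)\le\frac{\det\big((B^{\sf T}B)_{\mathcal S}+\sigma A'\big)}{\det A'}\le\frac{\det(B^{\sf T}B+\sigma\xi C)_{\mathcal S}}{\det A'} .$$

With $B_0=BC^{-1/2}$, we have $B^{\sf T}B+\sigma\xi C=C^{1/2}(B_0^{\sf T}B_0+\sigma\xi I)C^{1/2}$, and $B_0B_0^{\sf T}\preceq\sigma\Delta$ by (4). The last numerator is therefore at most
$$\det C_{\mathcal S}\prod_{i\le m}\sigma(\Delta_i+\xi)\le e^G\Big(\frac{2dQ\sigma(G+s)}{m^2}\Big)^m .$$
Here we used $\Delta_i+\xi\le e^{y_i}(y_i+\xi)$ with $y_i=\log(1+\Delta_i)$, the bounds $\sum_iy_i\le G$ and $\operatorname{tr}C\le2dQ$, and the arithmetic–geometric mean (AM–GM) inequality.

Insert this into (7), keeping only these $m$ terms on its left side. On its right side, use $1+x_i/\lambda\le2x_i/\xi$ for $x_i\ge\xi$. The terms $\log x_i$ cancel. Since $Q\sigma/K=\delta$, we get
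$$m\log\frac{s^2}{8Ld\delta(G+s)}\le\frac1\lambda\sum_{x_i<\xi}x_i+cG\log K\le m+cG\log K,$$
where the last step uses (10).

If $s\ge\lambda G$, then $m\ge G\log K$. In that case $s^2\le cd\delta(G+s)$, and so $s\le c\sqrt{d\delta G}$. In all cases,
$$s\le s':=\lambda G+c\sqrt{d\delta G},$$
and we may take $s'\ge d\delta$.

By (10), the eigenvalues below $\lambda/\log K$ contribute at most $d/K+s'\log K$ to $\lambda\log\det(I+U/\lambda)$. There are at most $s'\log K/\lambda$ other eigenvalues, and their sum is at most $2dQ$. By Jensen's inequality and the monotonicity of $y\mapsto y\log(1+2dQ/y)$, they contribute at most $s'\log K\cdot\log(1+2\sqrt K)$. ∎

### D. Proof of Theorem 2

The function $\Psi$ is nondecreasing. Taking $\Gamma=\Gamma_0$ gives $\Psi(K^{-1/2})\le cd\delta\log K$. Doubling $\lambda$ at most doubles the penalty term, so Lemma 3 gives
$$\Psi(2\lambda)\le\Psi(\lambda)+c_0\log^2K\,\big(\lambda\Psi(\lambda)+\sqrt{d\delta\Psi(\lambda)}\big)$$
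for an absolute constant $c_0\ge1$. Let $\lambda_*$ be the largest number of the form $2^jK^{-1/2}$ that does not exceed $1/(2c_0\log^2K)$. Summing over the at most $\log K$ doublings,
$$\Psi(\lambda_*)\le cd\delta\log K+\tfrac12\Psi(\lambda_*)+c_0\log^3K\sqrt{d\delta\Psi(\lambda_*)} .$$
Hence $\Psi(\lambda_*)\le cd\delta\log^6K$.

Work at the minimizer for $\lambda_*$. There $G\le cd\delta\log^6K$ and $\log\det(I+U/\lambda_*)\le cd\delta\log^8K$. By (6) and (7), both $r+2G$ and $\iota(\sqrt K)$ are at most $r':=cd\delta\log^8K$.

In the present coordinates, the observation in the theorem is $\tilde X_k=X_k+\sqrt\tau C^{-1/2}Z$. The chain rule gives
$$I(X_k;\tilde X_k\mid S_k)\le I(V_k;O_k(\sqrt K)\mid\Pi S_k)+I(X_k;\tilde X_k\mid O_k(\sqrt K),S_k).$$
The first term averages to at most $r'$. By the Gaussian entropy bound and (5), the second averages to at most $\log\det(I+F_1)+\log\det(I+F_2)$, where
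$$F_j=\tau^{-1}C^{1/2}(KA)^{-1/2}M_j(KA)^{-1/2}C^{1/2}.$$
Recall that $KA\succeq I$. The matrix $F_1$ has rank at most $r'$ and trace at most $8dQ/\tau$, so
$$\log\det(I+F_1)\le r'\log(1+8\sqrt K/\tau).$$
For $F_2$, the inequality $\log(1+y)\le\sqrt y$ and Cauchy–Schwarz give
$$\log\det(I+F_2)\le\operatorname{tr}F_2^{1/2}\le\sqrt{\operatorname{tr}C\cdot\operatorname{tr}M_2/\tau}\le c\sqrt{d\delta G/\tau}.$$
Adding the three bounds proves the theorem. ∎

### E. Proof of Theorem 3

Set $Q=K^\varepsilon$, $\Lambda=\sqrt K/Q^9$, $\tau=Q^{-2}$, and $\mu=\mu(\Lambda)\ge\mu(1)>0$. Consider any code with distortion $D\le\sqrt Q$. All estimates below are uniform in the code and in $n$. The symbol $\langle\cdot\rangle$ denotes an average over the indices that appear, and constants may depend on the fading law.

*Step 1: Conditioning on the channel.* Pass to $d=2n$ real coordinates, scaled so that the sources $S_k$ and the noise are standard Gaussian. Let $X_k^\circ$ be the received contribution of device $k$, and let $g_{k,t}$ be its gain in coordinate $t$. Let $D_H$ be the conditional distortion given $H$, and let $P_H$ be the conditional power averaged over devices. Then $\mathbb ED_H=D$ and $\mathbb EP_H\le P$. Define
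$$\theta_t=\max\{1,\max_kg_{k,t}/Q\},\qquad a_{k,t}=\min(1/g_{k,t},\Lambda),\qquad\bar a_t=\frac1K\sum_ka_{k,t}.$$

For a sufficiently large fixed $p$, we have $\mathbb E\log\theta_t\le K\,\mathbb E[g^p]/Q^p\le K^{-2}$. Chebyshev's inequality gives
$$\Pr[\bar a_t<(1-1/Q)\mu]\le\frac{Q^2\Lambda}{K\mu}\le\frac c{\sqrt K}.$$
Since $\bar a_t\ge1/(Q\theta_t)$ always holds, it follows that $\mathbb E\log^+(\mu/\bar a_t)=o(1)$. By Markov's inequality, with probability $1-o(1)$,
$$D_H,P_H\le Q,\qquad\langle\log\theta_t\rangle\le\frac1K,\qquad\langle\bar a_t\rangle\le\sqrt Q\,\mu,\qquad\langle\log\bar a_t\rangle\ge\log\mu-o(1). \tag{11}$$
Fix such an $H$. Until the last step, all expectations and entropies are conditional on it.

Put $X_k(t)=X_k^\circ(t)/\sqrt{\theta_t}$ and $W_k=X_k+\sqrt\tau Z_k$. Then
$$\langle\mathbb EX_k(t)^2\rangle\le Q^2,\qquad P_H\ge\langle a_{k,t}\,\mathbb EX_k(t)^2\rangle. \tag{12}$$

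*Step 2: Each signal has large entropy.* Write the channel noise as $\sum_kZ_k/\sqrt K$, and reveal every $X_k^\circ+Z_k/\sqrt K$ to the FC. Let $D_k$ be the resulting per-coordinate MMSE of $S_k$. By independence, $\sum_kD_k\le D_H$. The Gaussian rate-distortion bound gives
$$2h(X_k^\circ+Z_k/\sqrt K)\ge d\log\frac{2\pi e}{KD_k}.$$
Rescale by $\theta_t^{-1/2}$ and raise the noise variance to $\tau\ge1/K$. By (11) and Jensen's inequality,
$$\langle2h(W_k)\rangle\ge d\Big(\log\frac{2\pi e}{D_H}-\frac1K\Big). \tag{13}$$

*Step 3: Pairs nearly attain equality in the EPI.* Group the devices into $K'=\lfloor K/2\rfloor$ pairs, and reveal any leftover source to the FC. We apply Theorem 2 to the $K'$ vectors $(X_j+X_k,(S_j+S_k)/\sqrt2)$, with $5Q^2$ in place of $Q$.

The power condition follows from (12). For the actual channel output, the left side of (1) is at most $dD_H/\sqrt{K'}$. After rescaling, that output has noise variance $1/\theta_t$ in coordinate $t$. Raising these variances to $1$ increases the joint entropy of the output and the noisy source sum by at most $\frac12\sum_t\log\theta_t$, and it does not decrease the output entropy. Thus the left side of (1) increases by at most $d/K$, and (1) holds.

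Put $I_{jk}=I(X_j+X_k;W_j+W_k\mid S_j+S_k)$. Averaging the conclusion of Theorem 2 over all pairings gives, for large $K$,
$$\langle I_{jk}\rangle_{j\ne k}\le dQ^4/\sqrt K .$$
Let $S'=(S_j+S_k)/\sqrt2$. The conditional EPI gives
$$I(S';W_j+W_k)\le I(S';W_j,W_k)\le\tfrac12\big[I(S_j;W_j)+I(S_k;W_k)\big].$$
Also, $I(S_k;W_k)\le h(W_k)-h(\sqrt\tau Z)$, and
$$h\big((W_j+W_k)/\sqrt2\big)-h(\sqrt\tau Z)=I(S';W_j+W_k)+I_{jk}.$$
Consequently,
$$h\big((W_j+W_k)/\sqrt2\big)-\tfrac12\big[h(W_j)+h(W_k)\big]\le I_{jk}. \tag{14}$$

*Step 4: The innovation variances agree.* Let $\nu_{k,t}$ be the entropy power of the conditional law of $W_k(t)$ given $W_k(1),\dots,W_k(t-1)$. It is a random variable, and these variables are independent across $k$. They satisfy
$$2h(W_k)=\sum_t\mathbb E\log(2\pi e\nu_{k,t}),\qquad\mathbb E\nu_{k,t}\le\mathbb EX_k(t)^2+\tau .$$
Expand the first entropy in (14) by the chain rule, condition on both pasts, and apply the scalar EPI. With $\phi(y)=\log\cosh(y/2)$, this gives
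$$\big\langle\mathbb E\,\phi(\log\nu_{j,t}-\log\nu_{k,t})\big\rangle_{j\ne k,\,t}\le\beta:=2Q^4/\sqrt K .$$

Let $\alpha_t$ be a median of $\nu_{k,t}$ when $k$ is uniformly distributed. For fixed $k$ and uniform $j\ne k$, each of the events $\nu_{j,t}\ge\alpha_t$ and $\nu_{j,t}\le\alpha_t$ has probability at least $1/3$. By independence,
$$\langle\mathbb E\,\phi(\log\nu_{k,t}-\log\alpha_t)\rangle\le3\beta .$$
Since $\phi(y)\ge c\min(y^2,|y|)$, this bound and (13) imply
$$\langle\log\alpha_t\rangle\ge-\log D_H-o(1),\qquad\big\langle\Pr[\nu_{k,t}<e^{-1/\log K}\alpha_t]\big\rangle\le c\beta\log^2K .$$
A median of a nonnegative variable is at most twice its mean, so $\langle\alpha_t\rangle\le4Q^2$ by (12). Replacing $\alpha_t$ by $\alpha_t'=\min(\alpha_t,Q^3)$ therefore lowers $\langle\log\alpha_t\rangle$ by at most $4/Q$.

*Step 5: The power bound.* By (11), (12), and Step 4,
$$P_H\ge\langle a_{k,t}(\mathbb E\nu_{k,t}-\tau)\rangle\ge e^{-1/\log K}\langle\alpha_t'\bar a_t\rangle-c\beta\Lambda Q^3\log^2K-\tau\sqrt Q\,\mu .$$
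The AM–GM inequality gives $\langle\alpha_t'\bar a_t\rangle\ge(1-o(1))\mu/D_H$. Since $\beta\Lambda Q^3=2Q^{-2}$, both subtracted terms are $o(\mu/Q)$, and hence $o(\mu/D_H)$. Thus $P_HD_H\ge(1-o(1))\mu$ on the event (11). Averaging over $H$ and applying Cauchy–Schwarz,
$$PD\ge\big(\mathbb E\sqrt{P_HD_H}\big)^2\ge(1-o(1))\mu. \qquad ∎$$

### F. Proof of Theorem 4

*Power.* The probability that a device has some gain below $\xi$ in slots $1,\dots,\ell$ is $O(\ell\xi)=O(1/\log K)$. Fix $t\ge1$, and condition on that device's gain $g$ in slot $t$. There are three cases.

- No gain is below $\xi$. Then $o_k=0$, so $\mathbb E|s_k(t)-o_k|^2=1$.
- Slot $t$ has the only gain below $\xi$. Then $|s_k(t)-o_k|^2\le q^2$.
- Another slot has a gain below $\xi$. This has conditional probability $O(1/\log K)$, and then $\mathbb E|s_k(t)-o_k|^2=O(1)$.

By (8), the power in slot $t$ is therefore at most
$$\eta\Big(\mathbb E[1/g;\,g\ge\xi]+O(1/\log K)\,\mathbb E[1/g;\,g\ge K^{-20}]\Big)=\eta\big(\tfrac12+o(1)\big)\kappa\log K .$$
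The offset is independent of the gain in slot $0$, and $\mathbb E|o_k|^2=O(1/\log K)$. Slot $0$ thus adds $O(\gamma^2/\ell)=O(1/\log^2K)$ to the block-average power. Hence some $\eta\sim2P/(\kappa\log K)$ is feasible.

*Distortion.* Some gain in the block falls below $K^{-20}$ with probability $O(K^{-18})$. Otherwise,
$$y(0)=\gamma\sum_ko_k+\Big(\sum_ks_k(0)/\sqrt\ell+w(0)\Big).$$
The real and imaginary parts of the bracket are Gaussian with variance at most $K/\ell$. They are both smaller than $q\gamma/2$ in magnitude, except with probability at most $4e^{-(\log K)^2/8}$.

Outside these failure events, $\hat o=\sum_ko_k$. The errors are then $w(t)/\sqrt\eta$ for $t\ge1$ and $\sqrt\ell\,w(0)$ in slot $0$. They contribute at most $1/\eta+1$ to the distortion. Every error has $L^4$ norm $O(K^2)$, so by Cauchy–Schwarz the failure events contribute $O(K^4\cdot K^{-9})$. The distortion is at most $1/\eta+1+o(1)$. ∎

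### G. Proof of Lemma 4

For the upper bound, invert the channel when $g\ge1/K$ and stay silent otherwise. By (8), the distortion is
$$K\Pr[g<1/K]+\mathbb E[1/g;\,g\ge1/K]/P\sim\kappa\log K/P .$$

For the lower bound, we use the Lagrangian of [1] with the common multiplier $\zeta=\kappa\log K/(KP^2)$. Minimizing over the powers and writing $\theta=\zeta\eta$ gives
$$D_K^{\rm u}\ge\mathbb E\inf_{\theta>0}\Big[\sum_k\frac\theta{g_k+\theta}+\frac\zeta\theta\Big]-\zeta KP .$$
Fix $0<\varepsilon<1$, and put $\theta_0=K^{-1+\varepsilon}$ and $\Sigma=\sum_k1/(g_k+\theta_0)$. The mean of $\Sigma$ is asymptotic to $(1-\varepsilon)\kappa K\log K$, and its variance is $O(K^{2-\varepsilon})$. Hence $\Sigma/\mathbb E\Sigma\to1$ in probability.

For $\theta\le\theta_0$, the bracket is at least $\theta\Sigma+\zeta/\theta\ge2\sqrt{\zeta\Sigma}$. For $\theta\ge\theta_0$, it is at least $\theta_0\Sigma$, which exceeds $K^\varepsilon$ with probability tending to one. Therefore
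$$D_K^{\rm u}\ge\big(2\sqrt{1-\varepsilon}-1-o(1)\big)\frac{\kappa\log K}P .$$
Letting $\varepsilon\to0$ completes the proof. ∎
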